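\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Recovering a knot from its generalized knot group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
  Nelson and Neumann (2008) used the JSJ decomposition to show that
  the generalized knot group $G_2(K)$ determines the unoriented knot
  $K$ up to reflection. We give a short cut-and-paste proof with no
  JSJ theory. We also prove the corresponding result for $G_n(K)$,
  $n>2$, for which they gave an outline.
\end{abstract}
\maketitle

\section{The $2$--generalized knot group}

The generalized knot group $G_n(K)$ of Kelly \cite{K} and Wada
\cite{Wada} has a generator for each arc of a diagram of $K$ and a
relation
$$x_k=x_j^{\pm n}x_ix_j^{\mp n}$$
for each crossing, the case $n=1$ being the Wirtinger presentation.
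Lin and Nelson \cite{LN} conjectured that for $n\ge2$ it tells the
square knot from the granny knot. Tuffley \cite{T} confirmed this,
and Nelson and Neumann \cite{NN} then found the general result.

\begin{theorem}\label{main}
  If $G_2(K)\cong G_2(K')$, then the unoriented knots $K$ and $K'$
  agree up to reflection.
\end{theorem}

We begin as in \cite{NN}, by passing from the group to a closed
$3$--manifold in which the knot complement is the complement of a
one-sided torus. Nelson and Neumann go on to argue that such a torus
is unique up to isotopy, using the non-orientable JSJ decomposition,
the list of possible Seifert pieces, and the classification of
essential surfaces in those pieces. We need none of this (and the
uniqueness has exceptions, see Remark~\ref{two}). Given two such tori,
we cut along both and read off the knot from the pieces.

We work in the PL category and quote four standard theorems. The first
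two are also used in \cite{NN}.
\begin{itemize}
\item (Heil \cite{H}) Closed $\mathbb P^2$--irreducible
  $3$--manifolds that contain two-sided incompressible surfaces are
  homeomorphic if their fundamental groups are isomorphic.
\item (Gordon and Luecke \cite{GL}) A homeomorphism between the
  exteriors of two non-trivial knots extends to a homeomorphism of
  $S^3$ taking one knot to the other.
\item (Alexander \cite{A}) A torus in $S^3$ bounds a solid torus on at
  least one side. So each side is a solid torus or the exterior of a
  non-trivial knot.
\item (Seifert \cite{Sei}; see also \cite[Proposition 5.2]{GeL}) If a
  Seifert fibration of $S^3$ has a knotted fiber, then there are
  exactly two exceptional fibers, of multiplicities $p$ and $q$ say,
  and the knotted fiber is regular and is a $(p,\pm q)$ torus knot.
\end{itemize}

Let $V$ be a tubular neighborhood of $K$ and
$X=S^3\setminus\operatorname{int}V$ the exterior. Form $M_n(K)$ from
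$X$ by dividing $\partial X$ by the rotation of order $n$ in the
meridian direction, and let the torus $T$ be the image of
$\partial X$. Then $G_n(K)=\pi_1M_n(K)$, by \cite{Wada} (see also
\cite[Section 2.1]{T}). For the trivial knot this group is
$\mathbb Z$. For any other knot $\partial X$ is $\pi_1$--injective, so
\begin{equation}\label{amalgam}
  G_n(K)=\pi*_PA,\qquad \pi=\pi_1X,\quad P=\pi_1\partial X,\quad
  A=\pi_1T,
\end{equation}
where $A\cong\mathbb Z^2$ has a basis $t,\lambda$ and $P$ is generated
by the meridian $t^n$ and the longitude $\lambda$. In particular
$G_n(K)$ detects the trivial knot, and from now on $K$ and $K'$ are
non-trivial. Primes denote the objects belonging to $K'$.

\begin{proof}[Proof of Theorem \ref{main}]
  The space $M=M_2(K)$ is a closed $3$--manifold, $T$ is a one-sided
  $\pi_1$--injective torus in it, and $M$ cut along $T$ is $X$. The
  boundary of a neighborhood of $T$ is two-sided and incompressible.
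  The orientation cover of $M$ consists of two copies of $X$ glued
  along their boundaries, so it is irreducible and aspherical, and
  $M$ is $\mathbb P^2$--irreducible. By Heil's theorem we may identify
  $M_2(K')$ with $M$.

  Make $T'$ transverse to $T$. As both tori are $\pi_1$--injective and
  $M$ is irreducible, the usual innermost disk isotopies leave only
  intersection circles that are essential in both tori. At least one
  circle remains, since the orientable manifold $M\setminus T$
  contains no one-sided torus.

  A circle $\gamma$ of $T\cap T'$ has two sides in $T'$, so $T$ is
  two-sided along $\gamma$. Hence $\gamma$ lifts to two disjoint
  essential curves in $\partial X$, each mapping homeomorphically to
  $\gamma$. \emph{These curves are not meridians}, because the
  meridian maps to $t^2$, which is not the class of a simple closed
  curve in $T$.

  Thus cutting along $T$ turns $T'$ into a family of disjoint properly
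  embedded annuli in $X$ with essential, non-meridional boundary
  curves. Symmetrically, $T$ gives such a family in $X'$. Cutting $X$
  and $X'$ along these families produces the same pieces, those of $M$
  cut along $T\cup T'$, with the same curves on their boundaries, the
  copies of the circles of $T\cap T'$. The next lemma therefore
  completes the proof.
\end{proof}

The case division in the lemma is modeled on the classical analysis of
an annulus in a knot exterior, due to Simon \cite{Si} and Whitten
\cite{Wh}; see also \cite{HW}.

\begin{lemma}\label{pieces}
  Cut $X$ along a non-empty finite family of disjoint properly
  embedded annuli whose boundary curves are essential in $\partial X$
  and are not meridians. Mark each piece with the copies of these
  curves on its boundary. Then the list of marked pieces, each taken
  up to homeomorphism, determines $K$ up to reflection.
\end{lemma}

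\begin{proof}
  Each annulus separates $X$, since together with an annulus in
  $\partial V$ it forms a closed surface in $S^3$. So the pieces are
  joined in the pattern of a tree. For any piece $Y$ we have
  \begin{equation}\label{outside}
    S^3\setminus\operatorname{int}Y=V\cup Z_1\cup\dots\cup Z_m,
  \end{equation}
  where the $Z_j$ are the disjoint parts of $X$ cut off by the annuli
  adjacent to $Y$. Each $Z_j$ meets $V$ in a single annulus. Since $Y$
  and its complement are connected, so is $\partial Y$. Being a union
  of annuli, it is a torus.

  The marked curves are parallel on $\partial V$ and on the boundary
  of each piece, and we write $c$ for any of them. The curve $c$ has
  infinite order in $\pi_1V$, as it is not a meridian. It also has
  infinite order in $\pi_1X$, and hence in the group of each piece. So
  all our gluings are along $\pi_1$--injective annuli. Call a piece
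  \emph{trivial} if $c$ generates its group. By Alexander's theorem
  such a piece is a solid torus with $c$ as a longitude. The list of
  marked pieces tells us which of the following cases holds.

  \emph{Case 1: every piece is a solid torus.} Fiber $\partial V$ and
  the annuli by circles parallel to $c$, with the marked curves among
  the fibers. Since $c$ is not a meridian of $V$ or of any piece, this
  extends to a Seifert fibration of $S^3$ with $K$ as a fiber. The
  multiplicity of the core of a piece is the number of times $c$ winds
  around that piece. By Seifert's theorem exactly two of these numbers
  exceed $1$, say $p$ and $q$, and $K$ is a $(p,\pm q)$ torus knot.

  \emph{Case 2: some piece $Y$ is not a solid torus, and all the
    others are trivial.} Then $X$ is built from $Y$ by successively
  attaching solid tori, each along one longitudinal annulus. So
  $X\cong Y$, which determines $K$ up to reflection by Gordon and
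  Luecke.

  \emph{Case 3: some piece $Y$ is not a solid torus, and another piece
    is non-trivial.} By Alexander's theorem $Y$ is the exterior of a
  non-trivial knot and \eqref{outside} is a solid torus. Say the other
  piece lies in $Z_1$. Its group injects into $\pi_1Z_1$, so
  $\pi_1Z_1\ne\langle c\rangle$. The amalgam
  $\pi_1V*_{\langle c\rangle}\pi_1Z_1$ injects into the group of
  \eqref{outside}, so it is abelian, which forces
  $\pi_1V=\langle c\rangle$. Hence $K$ is isotopic to the curve
  $c\subset\partial Y$. By Gordon and Luecke, applied to $Y$, the pair
  $(Y,c)$ determines the pair $(S^3,c)$ up to homeomorphism.
\end{proof}

\begin{remark}\label{two}
  Lemma 1.2 of \cite{NN} asserts that every one-sided torus in
  $M_2(K)$ is isotopic to $T$. This fails when $K$ is a torus knot or
  a cable knot. The cabling annulus $B\subset X$ has non-zero integral
  slope, so we can arrange that the half-turn of $\partial X$
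  exchanges its two boundary curves. The half-turn preserves their
  non-zero class in $H_1(X)$, so $B$ closes up to a torus in $M_2(K)$.
  A spanning arc of $B$ closes up to a loop crossing $T$ once. This
  loop reverses the orientation of $M_2(K)$, so the torus is
  one-sided. Since $B$ is essential, the arc is not homotopic rel
  endpoints into $\partial X$, so the loop represents $gt$ with
  $g\in\pi\setminus P$. Such an element of \eqref{amalgam} is not
  conjugate into $A$, so the torus is not isotopic to $T$.
\end{remark}

\section{The $n$--generalized knot group}

Nelson and Neumann outline a proof of the following extension using
the JSJ theory for groups of Scott and Swarup \cite{SS}. Here too a
direct argument is available.

\begin{theorem}\label{higher}
  If $n>2$ and $G_n(K)\cong G_n(K')$, then the unoriented knots $K$
  and $K'$ agree up to reflection.
\end{theorem}

Identify the two groups, so that $G=\pi*_PA=\pi'*_{P'}A'$, and let
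$\Gamma$ and $\Gamma'$ be the Bass--Serre trees. Thus $\Gamma$ has
vertices $g\pi$ and $gA$, joined by edges $gP$, and the vertices $gA$
have valence $n$. Recall that a copy of $\mathbb Z^2$ acting on a tree
without inversions either fixes a vertex or acts by translations on an
invariant line \cite[Section I.6]{Se}.

The key point is that a torus along which three or more sheets meet
cannot be crossed by another splitting. The analogous fact for
surfaces glued along a circle is well known; see the example of three
punctured tori in \cite{GuL}.

\begin{lemma}\label{fix}
  If $n>2$, then $A$ fixes a vertex of $\Gamma'$.
\end{lemma}

\begin{proof}
  Otherwise $A$ translates a line $L\subset\Gamma'$ with finite
  quotient. So does its finite index subgroup $P$, which acts with an
  infinite cyclic kernel $\langle h\rangle$. We claim that
  \begin{equation}\label{again}
    \text{each edge $e$ of $L$ lies on $xL$ for some
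      $x\in\pi\setminus P$.}
  \end{equation}
  Consider the Mayer--Vietoris boundary maps for the actions of $P$ on
  $L$ and of $\pi$ on $\Gamma'$,
  $$H_2(P)\to\bigoplus_{e\in L/P}H_1(P_e),\qquad
    H_2(\pi)\to\bigoplus_{e\in\Gamma'/\pi}H_1(\pi_e).$$
  Here the sums are over orbits of edges and subscripts denote
  stabilizers. The first map is that of a torus cut into annuli, so it
  sends $[\partial X]$ to $(\pm h,\dots,\pm h)$. Since $[\partial X]$
  vanishes in $H_2(\pi)$, this element maps to zero in the second sum,
  by naturality. But $h\ne0$ in $H_1(\pi_e)$, as $\pi_e$ is abelian.
  So for the term at $e$ to cancel, $L$ must have an edge that is in
  the $\pi$--orbit of $e$ but not in its $P$--orbit. This proves
  \eqref{again}.

  Now fix an edge $e$ of $L$, and let $S$ be the non-empty set of
  vertices $gA$ of $\Gamma$ with $e\subset gL$. If $v\in S$ and $w$ is
  adjacent to $v$, write $v=gA$ and $w=g\pi$. Applying \eqref{again}
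  to $g^{-1}e$, we find that $w$ has a second neighbor $gxA$ in $S$.

  The stabilizer $G_e\cong\mathbb Z^2$ acts on $S$. It has finitely
  many orbits, since the orbit of $gA$ is determined by the image of
  $g^{-1}e$ in $L/A$. It also preserves a vertex or line
  $\ell\subset\Gamma$, so some $v\in S$ has maximal distance from
  $\ell$. As $v$ has valence $n>2$, it has a neighbor $w$ that is
  farther from $\ell$. The second neighbor of $w$ in $S$ is farther
  still, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
  The group $A$ maps onto $H_1(G)=\mathbb Z$, whereas $\pi'$ maps onto
  $n\mathbb Z$. So the vertex given by Lemma \ref{fix} has the form
  $gA'$. By symmetry $A'$, and hence each conjugate of $P'$, fixes a
  vertex of $\Gamma$ of the form $gA$. A subgroup of $\pi$ fixing such
  a vertex also fixes an edge at the vertex $\pi$. Therefore
  \begin{equation}\label{peripheral}
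    \text{for every $g\in G$, the group $\pi\cap gP'g^{-1}$ is
      conjugate in $\pi$ into $P$.}
  \end{equation}

  Suppose that $\pi$ fixes no vertex of $\Gamma'$. Since $P$ does fix
  one, Stallings' construction \cite[Proposition 2.3.1]{CS} gives a
  closed incompressible surface in $X$ that is not boundary parallel
  and whose group fixes an edge of $\Gamma'$. This contradicts
  \eqref{peripheral}, because a closed incompressible surface in $X$
  whose group is conjugate into $P$ is boundary parallel
  \cite[Lemma 5.3]{Wal}.

  So $\pi$ fixes a vertex of $\Gamma'$ and, being non-abelian, lies in
  a conjugate of $\pi'$. The same holds with the knots exchanged.
  After conjugating the second splitting we thus have
  $\pi\subset\pi'\subset g\pi g^{-1}$ for some $g\in G$. As $\pi$
  fixes no edge of $\Gamma$, it fixes only one vertex, so $g\in\pi$
  and $\pi=\pi'$. By \eqref{peripheral}, $P'$ is conjugate in $\pi$
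  into $P$. An isomorphism between the groups of non-trivial knots
  that takes a peripheral subgroup into a peripheral subgroup is
  induced by a homeomorphism of the exteriors
  \cite[Corollary 6.5]{Wal}. Hence $X\cong X'$, and the theorem of
  Gordon and Luecke finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} J. W. Alexander, On the subdivision of 3-space by a
  polyhedron, Proc. Nat. Acad. Sci. USA \textbf{10} (1924), 6--8.

\bibitem{CS} M. Culler and P. B. Shalen, Varieties of group
  representations and splittings of 3-manifolds, Ann. of Math. (2)
  \textbf{117} (1983), 109--146.

\bibitem{GeL} H. Geiges and C. Lange, Seifert fibrations of lens
  spaces, Abh. Math. Semin. Univ. Hambg. \textbf{88} (2018), 1--22;
  arXiv:1608.06844.

\bibitem{GL} C. McA. Gordon and J. Luecke, Knots are determined by
  their complements, J. Amer. Math. Soc. \textbf{2} (1989), 371--415.

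\bibitem{GuL} V. Guirardel and G. Levitt, JSJ decompositions of
  groups, Ast\'erisque \textbf{395} (2017); arXiv:1602.05139.

\bibitem{HW} P. de la Harpe and C. Weber, On malnormal peripheral
  subgroups of the fundamental group of a 3-manifold, Confluentes
  Math. \textbf{6} (2014), 41--64.

\bibitem{H} W. Heil, On $P^2$-irreducible 3-manifolds, Bull. Amer.
  Math. Soc. \textbf{75} (1969), 772--775.

\bibitem{K} A. J. Kelly, Groups from link diagrams, Ph.D. thesis,
  University of Warwick, 1990.

\bibitem{LN} X.-S. Lin and S. Nelson, On generalized knot groups,
  J. Knot Theory Ramifications \textbf{17} (2008), 263--272.

\bibitem{NN} S. Nelson and W. D. Neumann, The 2-generalized knot group
  determines the knot, Commun. Contemp. Math. \textbf{10} (2008),
  suppl.~1, 843--847. References are to the version arXiv:0804.0807.

\bibitem{SS} P. Scott and G. A. Swarup, Regular neighbourhoods and
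  canonical decompositions for groups, Ast\'erisque \textbf{289}
  (2003).

\bibitem{Sei} H. Seifert, Topologie dreidimensionaler gefaserter
  R\"aume, Acta Math. \textbf{60} (1933), 147--238.

\bibitem{Se} J.-P. Serre, Trees, Springer, 1980.

\bibitem{Si} J. Simon, Roots and centralizers of peripheral elements
  in knot groups, Math. Ann. \textbf{222} (1976), 205--209.

\bibitem{T} C. Tuffley, Generalised knot groups distinguish the square
  and granny knots (with an appendix by D. Savitt), J. Knot Theory
  Ramifications \textbf{18} (2009), 1129--1157; arXiv:0706.1807.

\bibitem{Wada} M. Wada, Group invariants of links, Topology
  \textbf{31} (1992), 399--406.

\bibitem{Wal} F. Waldhausen, On irreducible 3-manifolds which are
  sufficiently large, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\bibitem{Wh} W. Whitten, Algebraic and geometric characterizations of
  knots, Invent. Math. \textbf{26} (1974), 259--270.

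\end{thebibliography}

\end{document}
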